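\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\ch{\mathfrak{h}}
\def\one{\mathbf{1}}
\def\e{\mathrm{e}}
\def\d{\mathrm{d}}
\def\x{\langle x\rangle}
\def\supp{\operatorname{supp}}
\def\vol{\mathrm{vol}}
\newcommand{\mn}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Nelson model without cutoff on general static space-times]{Infrared problem for the Nelson model without cutoff or confinement on general static space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

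\begin{abstract}
G\'erard, Hiroshima, Panati and Suzuki proved that the confined, ultraviolet cutoff Nelson model with variable coefficients on $\rr^3$ has a ground state if the boson mass satisfies $m(x)\geq a\x^{-1}$, $a>0$. We show that under this condition on the mass, with or without ultraviolet cutoff and at every coupling, a ground state exists if and only if some minimizing sequence does not escape to infinity. On an arbitrary static space-time, with $\x$ replaced by the optical distance, we prove existence under a stability condition when $a>1/2$, and the constant $1/2$ is optimal. A non-degenerate horizon excludes a ground state for every boson mass. A particle kept in a bounded region outside a Reissner--Nordstr\"om black hole has one exactly when the black hole is extremal and the field is massive. We also show that infrared regularity and binding together do not always give a ground state, and we find, up to a constant factor, the binding energy which guarantees one.
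\end{abstract}
\maketitle

\section{Introduction}

The Nelson model describes a non-relativistic particle, called the electron, which is linearly coupled to a scalar quantum field. Its Hamiltonian $H$ may fail to have a ground state for two reasons: the electron may leave every bounded region, or it may be surrounded by infinitely many soft bosons. The second phenomenon is the \emph{infrared problem}. On a curved space-time the two are linked, because the size of the boson cloud depends on the position of the electron. In this paper we treat them together, on general static space-times, for point charges as well as extended ones.

\subsection{The Nelson model on Minkowski space-time}
With an ultraviolet cutoff $\rho$ and one-particle energy $\omega$, a confined or bound electron has a ground state if $\omega^{-3/2}\rho\in L^2$ \cite{Sp,G}, and none otherwise \cite{LMS,DG,P}. Nelson \cite{Ne} removed the cutoff. For the renormalized model, Hiroshima and Matte \cite{HM} proved that the infrared condition is necessary, and that it is sufficient under the \emph{stability condition} $\Sigma(H)>E(H)$. Here $\Sigma(H)$ is the ionization threshold and $E(H)$ is the bottom of the spectrum.

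\subsection{The Nelson model with variable coefficients}
G\'erard, Hiroshima, Panati and Suzuki \cite{GHPS1} considered the uniformly elliptic operator
\begin{equation}\label{ghps}
\omega^2=-\sum_{j,k}c(x)^{-1}\partial_ja^{jk}(x)\partial_kc(x)^{-1}+m^2(x)\quad\hbox{on }L^2(\rr^3),
\end{equation}
with bounds on derivatives of the coefficients, and a cutoff $0\leq\rho\in S(\rr^3)$. Their main theorem gives a ground state if $m(x)\geq a\x^{-1}$, $a>0$, and the external potential grows at least like $|X|^{2\delta}$ with $\delta>3/2$. They also sketch a proof for bounded potentials under the stability condition. In \cite{GHPS2} they show that the confined model has no ground state if $m(x)\in O(\x^{-1-\epsilon})$. In \cite{GHPS3} they remove the cutoff for smooth coefficients, without studying ground states. Black hole exteriors, which are one of the motivations of \cite{GHPS1}, lie outside the class \eqref{ghps}.

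\subsection{The infrared problem}
Our results are stated precisely in Sect.~\ref{s.ex}. They hold at every coupling, with or without ultraviolet cutoff.
\begin{enumerate}
\item In the class \eqref{ghps}, with measurable coefficients and $m(x)\geq a\x^{-1}$, $H$ has a ground state \emph{if and only if} some minimizing sequence keeps a positive weight in a bounded region (Thm.~\ref{t1}). This covers the case of zero binding energy.
\item On an arbitrary static space-time, let $\ell$ be one plus the optical distance to a point. If $m\geq a/\ell$ near infinity with $a>1/2$, a bound electron has a ground state. This is false for $a=1/2$ (Thm.~\ref{t2}).
\item There is no ground state in the presence of a non-degenerate horizon, whatever the boson mass. Outside an extremal Reissner--Nordstr\"om black hole, an electron in a bounded region has a ground state if and only if the field is massive (Thm.~\ref{t3}).
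\item In the class \eqref{ghps}, infrared regularity is necessary, and it is sufficient if $\Sigma(H)-E(H)>\kappa\limsup_{x\to\infty}m^2(x)$ for a certain constant $\kappa$. This is false for small $\kappa$ (Thm.~\ref{t4}). Thus the criterion of \cite{HM} extends to masses tending to $0$, but not to all bounded masses.
\end{enumerate}
We do not characterize existence at zero binding energy for masses not covered by (1), and we do not determine the best $\kappa$.

Proving existence through a lower bound on the overlap with the vacuum goes back to Spohn \cite{Sp}; see also \cite{LMS,FH}. To do without spatial decay of the electron, we use that its path in imaginary time spreads diffusively, while the bosons of energy $1/t$ live at distance $t$. The proof of absence is a version, based on positivity, of the pull-through argument of \cite{DG,HM}. The infrared divergence at a horizon is known in physics for prescribed classical sources \cite{DSW,GW}; in (3) the source is a quantum particle. The construction of $H$ in Appendix~\ref{s.uv} is only a tool here. It follows the Feynman--Kac approach of \cite{GHL,MM}, with a dyadic decomposition modelled on Varadhan's renormalization as presented in \cite{LG}.

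\subsection{Notation}
We set $\x=(1+x^2)^{1/2}$ and write $E(H)$ for the infimum of the spectrum of $H$. The Fock space over $\ch$ is $\Gamma_{\rm s}(\ch)$, its vacuum is $\Omega$, and $\phi(f)=2^{-1/2}(a^*(f)+a(f))$. All our Hilbert spaces are $L^2$ spaces over the positions of the electron and of the bosons, and inequalities between vectors are pointwise. The zero-boson component of $\Psi$ is $\Psi^{(0)}$. Positive constants $c,C$ may change from line to line.

\section{Static space-times}\label{s.st}

\subsection{The Klein--Gordon operator}
Let $(\cM,\gamma)$ be a connected Riemannian $3$-manifold and let $N>0$ be smooth. On $\rr\times\cM$ with the metric $-N^2\d t^2+\gamma$, the Klein--Gordon equation with mass $\mu(x)\geq0$ reads
\[
\partial_t^2u+hu=0,\qquad h=-N\operatorname{div}_\gamma N\nabla+N^2\mu^2 .
\]
The operator $h$ is symmetric on $L^2(\cM,\nu)$, with quadratic form
\begin{equation}\label{form}
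\cE(u,u)=\int_\cM\big(|\d u|^2+m^2|u|^2\big)\d\nu,\qquad |\d u|^2:=\sum_{j,k}a^{jk}\partial_j\bar u\,\partial_ku,
\end{equation}
where $\d\nu=N^{-1}\d\vol_\gamma$, $a^{jk}=N^2\gamma^{jk}$ and $m=N\mu$. A \emph{gauge} is a locally Lipschitz function $\ell\geq0$ with $|\d\ell|\leq1$. The basic example is one plus the distance to a point $o$ in the optical metric $N^{-2}\gamma$.

\subsection{Horizons}
We say that the space-time has a \emph{non-degenerate horizon} if $\cM$ contains an open set $]0,z_0[\,\times S$, with $S$ a closed surface, on which $\mu$ is bounded, $\gamma=\d z^2+\gamma_z$ and $N=zn$. Here the metrics $\gamma_z$ on $S$ and the function $n$ are smooth and positive up to $z=0$. Examples are the Schwarzschild exterior and the static patch of de Sitter space.

We call the space-time \emph{moderate} if the acceleration $|\nabla\log N|_\gamma$ of static observers is bounded and $\int\e^{-\epsilon\operatorname{dist}_\gamma(o,x)}\d\vol_\gamma(x)<\infty$ for all $\epsilon>0$.

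The Reissner--Nordstr\"om exterior, with $M>0$ and $|Q|\leq M$, is given by
\[
N^2=1-\frac{2M}s+\frac{Q^2}{s^2},\qquad\gamma=N^{-2}\d s^2+s^2\gamma_{S^2},\qquad s>M+\sqrt{M^2-Q^2}.
\]
It has a non-degenerate horizon if $|Q|<M$. In the extremal case $|Q|=M$ it is moderate, since $|\nabla\log N|_\gamma=M/s^2$ and $\gamma$ has one cylindrical and one Euclidean end.

\section{The Nelson Hamiltonian with variable coefficients}

\subsection{Field Hamiltonian}
From now on the coefficients in \eqref{form} need only be measurable. We assume:
\begin{itemize}
\item[(B1)] In local charts, $[a^{jk}]$ and the density of $\nu$ are locally bounded with locally bounded inverses, and $m\geq0$ is locally bounded.
\end{itemize}
Let $h$ be the operator on $\ch=L^2(\cM,\nu)$ defined by the closure of \eqref{form} on $C_0^\infty(\cM)$, and let $\omega=h^{1/2}$. By De Giorgi--Nash--Moser theory (see \cite{Da,SC}), $\e^{-th}$ has a continuous kernel $k_t(x,y)>0$. For $x,y$ in a compact set, $k_t(x,x)\leq Ct^{-3/2}$ if $t\leq1$, and $k_t(x,x)\leq Ck_t(y,y)$ if $t\geq1$. We fix $o\in\cM$ and assume transience:
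\begin{itemize}
\item[(B2)] $\int_1^\infty k_t(o,o)\,\d t<\infty$.
\end{itemize}
This says that a static extended charge has finite energy. It holds as soon as $h$ has a positive supersolution which is not a solution, in particular if $m\not\equiv0$.

For $t>0$ and $\theta\geq0$, the function $s\mapsto\e^{-t\sqrt s}s^{-\theta/2}$ is completely monotone. Hence $\e^{-t\omega}\omega^{-\theta}$ is a positive superposition of the operators $\e^{-sh}$. It has a strictly positive kernel and can be applied to positive measures. We identify a function $f$ with the measure $f\d\nu$. Norms are computed by the spectral theorem. In particular, the spectral measure $\varpi_x$ of $\delta_x$ for $\omega$ satisfies
\begin{equation}\label{sp}
k_t(x,x)=\int\e^{-t\lambda^2}\d\varpi_x(\lambda),\qquad\varpi_x([0,\lambda])\leq\e\,k_{\lambda^{-2}}(x,x).
\end{equation}
With (B2) this gives, locally uniformly in $x$,
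\begin{equation}\label{loc}
\|\e^{-t\omega}\omega^{-1}\delta_x\|\leq Ct^{-1/2},\qquad0<t\leq1 .
\end{equation}
For $0\leq u\in\ch$, the function $(t,x)\mapsto(u|\e^{-t\omega}\omega^{-1/2}\delta_x)$ is a nonnegative weak solution of the elliptic equation $(-\partial_t^2+h)w=0$ on $]0,\infty[\,\times\cM$. Harnack's inequality \cite[Thm.~8.20]{GT} shows that for each compact $\mathcal Q\subset\cM$,
\begin{equation}\label{har}
\e^{-t\omega}\omega^{-1/2}\delta_x\leq C_{\mathcal Q}\,\e^{-t\omega}\omega^{-1/2}\delta_y,\qquad x,y\in\mathcal Q,\ t\geq1 .
\end{equation}

\begin{definition}
The operator $h$ is \emph{infrared regular} if $\int_1^\infty t^{1/2}k_t(o,o)\,\d t<\infty$.
\end{definition}

By \eqref{sp} this means that $\e^{-t\omega}\omega^{-3/2}\delta_o\in\ch$ for one, or all, $t>0$. Integrating \eqref{har} in $t$, we see that $\|\e^{-t\omega}\omega^{-3/2}\delta_x\|$ is then locally bounded in $x$. We also see that regularity is equivalent to $\omega^{-3/2}f\in\ch$ for one, or all, nonzero bounded $f\geq0$ with compact support.

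\subsection{Electron Hamiltonian}
The electron moves in a connected open set $D\subset\cM$, with a measure $\d X$ and coefficients $A^{jk}$ as in (B1). Set $|\d f|_A^2=\sum A^{jk}\partial_j\bar f\partial_kf$. Let $K_0$ be the operator defined by the closure of $\int|\d f|^2_A\d X$ on $C_0^\infty(D)$, and let $K=K_0+V$ be the form sum. We assume:
\begin{itemize}
\item[(E1)] $\e^{-tK_0}(X,Y)\leq Ct^{-3/2}$ for $0<t\leq1$.
\item[(E2)] $V\in L^1_{\rm loc}(D)$ is real and its negative part $V_-$ lies in $L^2+L^\infty$.
\item[(E3)] A locally Lipschitz function $r\geq0$ on $D$ is given, with $|\d r|_A\leq1$, such that the sets $B_R=\{r\leq R\}$ have finite measure.
\end{itemize}
Let $(X_t,\PP_X)$ be the diffusion with semigroup $\e^{-tK_0}$, lifetime $\zeta$ and shifts $\theta_t$ \cite{FOT}. Functions of $X_t$ are set equal to $0$ for $t\geq\zeta$.

\subsection{Nelson Hamiltonian}
A \emph{charge} is a measurable family $(\rho_X)_{X\in D}$ of nonzero positive Radon measures on $\cM$ such that:
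\begin{itemize}
\item[(C1)] $\sup_X\|\e^{-t\omega}\omega^{-1}\rho_X\|\leq Ct^{-1/2}$ for $0<t\leq1$.
\item[(C2)] $\int_D\big(\int u\,\d\rho_X\big)^2\d X\leq C\|u\|^2$ for all Borel functions $u\geq0$.
\end{itemize}
The coupling constant is included in $\rho$. \emph{Hypotheses (B), (E), (C) are assumed throughout.} There are two main examples.

\smallskip
\noindent\textbf{Case (R).} Here $\cM=D=\rr^3$, $\d X$ is Lebesgue measure and $\d\nu=c^2(x)\d x$. The functions $c$, $[a^{jk}]$, $[A^{jk}]$ are bounded with bounded inverses, $m$ is bounded, and $r$ is a multiple of $|X|$. The charge is $\rho_X=c\,\rho(\cdot-X)$, for a nonzero positive measure $\rho$ with $\int\x\d\rho<\infty$. The point charge $\rho=q\delta_0$ is allowed. The Gaussian upper bounds for uniformly elliptic operators \cite{SC} give (B2), (E1) and (C1), and Young's inequality gives (C2). The model of \cite{GHPS1} takes this form after the unitary map $u\mapsto u/c$.

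\smallskip
\noindent\textbf{Case (L)} (a bounded laboratory). Here $\cM$ is arbitrary and $D$ is relatively compact. The data $A$, $\d X$ are restrictions of data on $\cM$ as in (B1), and $r=0$. The $\rho_X$ have bounded mass, are carried by a fixed compact set and satisfy (C2). An example is $\rho_X=q(X)\delta_X$ with $0<q\leq C$. Then (E1) follows from Nash's inequality and (C1) from \eqref{loc}.

\smallskip
For $t>0$ we set
\[
v_X(t)=2^{-1/2}\e^{-t\omega}\omega^{-1/2}\rho_X>0,\qquad W(X,Y,t)=(v_X(t/2)|v_Y(t/2)).
\]
We say that $\rho$ is a \emph{cutoff charge} if $\|\omega^{-1/2}\rho_X\|$ is bounded. In that case $\|\omega^{-1}\rho_X\|$ is bounded as well, so
\[
H(\rho)=K+\d\Gamma(\omega)-\phi(\omega^{-1/2}\rho_X)
\]
is selfadjoint and bounded below on $L^2(D)\otimes\Gamma_{\rm s}(\ch)$, and the counterterm
\[
e_\rho(X)=\int_0^1\EE_XW(X,X_t,t)\,\d t
\]
is bounded. The sign of the interaction can be reversed by the unitary $\Gamma(-1)$.

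An \emph{approximation} of a charge $\rho$ is a sequence of cutoff charges $\rho^j$ which satisfy (C) uniformly and such that
\[
\sup_X\|\e^{-t\omega}\omega^{-1}(\rho^j_X-\rho_X)\|\to0\quad\hbox{for each }t>0 .
\]
One example is $\rho^j_X=\e^{-\omega/j}\rho_X$. The next proposition is proved in Appendix~\ref{s.uv}.

\begin{proposition}\label{fk}
Let $0\leq\sigma\leq1$. The operators $H(\rho^j)+e_{\rho^j}+\sigma\d\Gamma(1)$ converge in norm resolvent sense to a bounded below selfadjoint operator $H_\sigma$, which does not depend on the approximation. Moreover:
\begin{enumerate}
\item One has $(\e^{-tH_\sigma}\Psi)(X)=\EE_X[F_t\Psi(X_t)]$, where
\begin{gather*}
F_t=\one_{\{t<\zeta\}}\,\e^{S_t-\int_0^tV(X_s)\d s}\,\e^{a^*(U_t)}\Gamma(\e^{-t(\omega+\sigma)})\e^{a(\tilde U_t)},\\
U_t=\int_0^t\e^{-\sigma s}v_{X_s}(s)\,\d s,\qquad\tilde U_t=\int_0^t\e^{-\sigma(t-s)}v_{X_s}(t-s)\,\d s,
\end{gather*}
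and $S_t$ is a real function of the path up to time $t$. One has $F_{t+s}=F_t(F_s\circ\theta_t)$. Each moment of $\|F_1\|$ and of $\|U_1\|$ is bounded uniformly in $X$ and $\sigma$.
\item $\e^{-tH_\sigma}$ is positivity improving. For $\Psi\geq0$, $\e^{-tH_\sigma}\Psi$ increases to $\e^{-tH_0}\Psi$ as $\sigma\downarrow0$.
\item If $\varphi$ is real, bounded and locally Lipschitz on $D$, with $|\d\varphi|_A\leq\beta$, then $\|\e^\varphi\e^{-tH_\sigma}\e^{-\varphi}\|\leq\e^{-t(E(H_\sigma)-\beta^2)}$.
\end{enumerate}
\end{proposition}

The \emph{Nelson Hamiltonian} $H$ is the operator $H_\sigma$ with $\sigma=0$. For a cutoff charge $H=H(\rho)+e_\rho$. Replacing $V$ by $V-e_\rho$, we see that all our results apply to $H(\rho)$ itself.

By (2), a ground state of $H_\sigma$ is unique and strictly positive, up to a factor, and $E(H_\sigma)\downarrow E(H)$ as $\sigma\downarrow0$. Also, $E(H_\sigma)$ lies in the support of the spectral measure of every nonzero $\Phi\geq0$, because the vectors $\Psi$ with $|\Psi|\leq C\e^{-H_\sigma}\Phi$ for some $C$ are dense.

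\subsection{Stability and escape}
\begin{definition}
The \emph{ionization threshold} is $\Sigma(H)=\sup_{\lambda,R>0}E(H+\lambda\one_{B_R})$. We say that \emph{the electron does not escape} if there are $R$ and unit vectors $\Psi_n$ with $(\Psi_n|H\Psi_n)\to E(H)$ and $\liminf\|\one_{B_R}\Psi_n\|>0$.
\end{definition}

For a cutoff charge, the IMS formula shows that $\Sigma(H)$ is the usual threshold of \cite{Gr}. One has $\Sigma(H)=\infty$ in case (L), and whenever $V\to\infty$ as $r\to\infty$. If $\Sigma(H)>E(H)$ the electron does not escape, as one sees by testing $H+\lambda\one_{B_R}$ on any minimizing sequence.

\section{Existence of a ground state}\label{s.ex}

We now state the main results. Their positive parts are proved in this section and their negative parts in Sect.~\ref{s.abs}.

\begin{theorem}\label{t1}
In case (R), assume that $m(x)\geq a\x^{-1}$ for some $a>0$. Then $H$ has a ground state if and only if the electron does not escape.
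\end{theorem}

\begin{theorem}\label{t2}
Let $\cM$ be arbitrary and let $\ell\geq1$ be a gauge with $\ell\leq C(1+r(X))$ on $\supp\rho_X$ for all $X\in D$. Assume that $m\geq a/\ell$ outside a compact set, for some $a>1/2$, and that $\Sigma(H)>E(H)$. Then $H$ has a ground state. The statement is false for $a=1/2$, even in case (L).
\end{theorem}

\begin{theorem}\label{t3}
Let $h$ come from a static space-time as in Sect.~\ref{s.st}.
\begin{enumerate}
\item If there is a non-degenerate horizon, $H$ has no ground state.
\item In case (L), if the space-time is moderate and $\inf\mu>0$, $H$ has a ground state.
\item In case (L), on the Reissner--Nordstr\"om exterior with constant $\mu\geq0$, $H$ has a ground state if and only if $|Q|=M$ and $\mu>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t4}
If $H$ has a ground state, then $h$ is infrared regular. Concerning the converse:
\begin{enumerate}
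\item It holds in case (L).
\item In case (R), suppose that $\int\e^{b|x|}\d\rho<\infty$ for all $b$, and let $m_\infty=\limsup_{x\to\infty}m(x)$. There is a constant $\kappa$, depending only on the upper and lower bounds on $c$, $[a^{jk}]$, $[A^{jk}]$, such that the converse holds whenever
\[
\Sigma(H)-E(H)>\kappa\,m_\infty^2 .
\]
\item It fails in an example of case (R) with $c=1$, $a^{jk}=A^{jk}=\delta^{jk}$, $\rho\in C_0^\infty$, $m$ smooth with bounded derivatives, and $\Sigma(H)-E(H)\geq m_\infty^2/2000>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thm.~\ref{t1} contains the main theorem of \cite{GHPS1}, since there $\Sigma(H)=\infty$. In Thm.~\ref{t2}, the condition on $\supp\rho_X$ and the stability condition are automatic in case (L).
\end{remark}

\subsection{An abstract criterion}
We write $E=E(H)$ and set
\[
G(X,t)=\|\e^{-t\omega/2}\omega^{-1}\rho_X\|^2=2\int_t^\infty W(X,X,s)\,\d s .
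\]
By (C1), $G$ is bounded for $t\geq1$. Note that $\int_t^\infty G(X,s)\d s=\|\e^{-t\omega/2}\omega^{-3/2}\rho_X\|^2$.

\begin{theorem}\label{abs}
$H$ has a ground state under either of the following conditions.
\begin{itemize}
\item[(I1)] $\int_1^\infty G(X,t)\d t\leq C\e^{2\beta r(X)}$ for some $\beta\geq0$ with $\beta^2<\Sigma(H)-E$.
\item[(I2)] The electron does not escape and $\int_1^\infty\sup_{r(X)\leq t^{2/3}}G(X,t)\,\d t<\infty$.
\end{itemize}
\end{theorem}

The proof occupies the next two subsections. In both cases the electron does not escape. So there are $B=B_R$ and $p>0$ such that $E(H-\epsilon\one_B)\leq E-2p\epsilon$ for all $\epsilon>0$. For $0<\epsilon\leq1$ we apply Prop.~\ref{fk}(2) to the potential $V-\epsilon\one_B$ and choose $0<\sigma\leq\epsilon$ such that
\begin{equation}\label{eps}
H^\epsilon:=H_\sigma-\epsilon\one_B\quad\hbox{satisfies}\quad E-\epsilon\leq E^\epsilon:=E(H^\epsilon)\leq E-p\epsilon .
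\end{equation}
We set $\Phi=\one_B\otimes\Omega$.

\subsection{Existence of a ground state for massive Hamiltonians}
\begin{proposition}\label{over}
$H^\epsilon$ has a normalized ground state $\Psi^\epsilon>0$. With $c,C$ independent of $\epsilon$,
\[
(\Phi|\Psi^\epsilon)\geq c\exp\Big(-C\int_1^\infty J^\epsilon(t)\,\d t\Big),\qquad J^\epsilon(t)=\big(\one_B\Psi^\epsilon\big|\e^{-t(H^\epsilon-E^\epsilon)}G(\cdot,t)\Psi^\epsilon\big).
\]
\end{proposition}

\begin{proof}
Let $\Phi_T=\e^{-TH^\epsilon}\Phi$, $\Psi_T=\Phi_T/\|\Phi_T\|$ and $p_T=\|\one_B\Psi_T\|^2$. Since $E^\epsilon$ lies in the support of the spectral measure of $\Phi$, we have $\|(H^\epsilon-E^\epsilon)\Psi_T\|\to0$ and $\|\Phi_{T-1}\|/\|\Phi_T\|\to\e^{E^\epsilon}$ as $T\to\infty$. Moreover $(\Psi_T|H^\epsilon\Psi_T)\geq E-\epsilon p_T$. By \eqref{eps}, for $T\geq T(\epsilon)$,
\begin{equation}\label{pt}
p_T\geq p/2,\qquad\|\Phi_{T-1}\|\leq C\|\Phi_T\| .
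\end{equation}
We use Prop.~\ref{fk}(1) for $H^\epsilon$. The Cauchy--Schwarz inequality and (E1) give $\|\Phi_T(X)\|\leq C\|\Phi_{T-1}\|$. Hence $0\leq\Psi_T^{(0)}\leq C$, and
\begin{equation}\label{l2}
(\Phi|\Psi_T)\geq c\int_B\Psi_T^{(0)}(X)^2\d X .
\end{equation}

Take two independent paths $X^\pm$ starting from $X$, and set $\xi^\pm=F_T^\pm\Phi(X_T^\pm)$. Each $\xi^\pm$ is a nonnegative multiple of $\e^{a^*(U_T^\pm)}\Omega$. Therefore $(\xi^-|\xi^+)=(\Omega|\xi^-)(\Omega|\xi^+)\e^\Lambda$, where
\[
\Lambda=(U_T^-|U_T^+)=\int_0^T\!\!\int_0^T\e^{-\sigma(s+t)}W(X_s^-,X_t^+,s+t)\,\d s\,\d t .
\]
Let $\langle\cdot\rangle$ be the expectation for the probability measure $\|\Phi_T\|^{-2}(\xi^-|\xi^+)\,\d\PP_X\d\PP_X\d X$. Then $\langle\one_B(X)\rangle=p_T$, and Jensen's inequality gives
\begin{equation}\label{jen}
\int_B\Psi_T^{(0)}(X)^2\d X=\langle\one_B(X)\e^{-\Lambda}\rangle\geq p_T\exp\big(-\langle\one_B(X)\Lambda\rangle/p_T\big).
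\end{equation}
The region $s+t\leq1$ contributes at most $(U_1^-|U_1^+)$ to $\Lambda$. In the remaining region we use $2W(X,Y,t)\leq W(X,X,t)+W(Y,Y,t)$. This gives
\[
\Lambda\leq\|U_1^-\|\|U_1^+\|+C+\frac14\sum_\pm\int_1^T\e^{-\sigma t}G(X_t^\pm,t)\,\d t .
\]
By the Markov property at time $1$, the Cauchy--Schwarz inequality and \eqref{pt},
\begin{align*}
\big\langle\|U_1^-\|\|U_1^+\|\big\rangle&\leq\|\Phi_T\|^{-2}\int_D\Big(\EE_X\big[\|U_1\|\|F_1\|\|\Phi_{T-1}(X_1)\|\big]\Big)^2\d X\\
&\leq C\|\Phi_T\|^{-2}\|\Phi_{T-1}\|^2\leq C .
\end{align*}
By the Markov property at time $t$,
\[
J_T(t):=\langle\one_B(X)G(X_t^\pm,t)\rangle=\|\Phi_T\|^{-2}\big(\one_B\Phi_T\big|\e^{-tH^\epsilon}G(\cdot,t)\Phi_{T-t}\big).
\]
Inserting these bounds in \eqref{l2} and \eqref{jen}, we obtain
\begin{equation}\label{ot}
(\Phi|\Psi_T)\geq c\exp\Big(-C\int_1^T\e^{-\sigma t}J_T(t)\,\d t\Big).
\end{equation}

Now $J_T(t)$ is bounded, because $G$ is, and $\sigma>0$. So $\Psi_T$ has a nonzero weak limit point as $T\to\infty$, and this is a ground state of $H^\epsilon$. It follows that $\e^{TE^\epsilon}\Phi_T\to(\Psi^\epsilon|\Phi)\Psi^\epsilon$ in norm, and hence $J_T(t)\to J^\epsilon(t)$. Dominated convergence in \eqref{ot} completes the proof.
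\end{proof}

\subsection{Existence of a ground state for massless models}
\begin{proof}[Proof of Thm.~\ref{abs}]
It suffices to bound $\int_1^\infty J^\epsilon(t)\d t$ uniformly for small $\epsilon$. Indeed, by Prop.~\ref{over}, $\Psi^\epsilon$ then has a weak limit point $\Psi\neq0$ as $\epsilon\to0$. Since $\e^{-H^\epsilon}\to\e^{-H}$ strongly and $E^\epsilon\to E$, we get $\e^{-H}\Psi=\e^{-E}\Psi$.

Assume (I1). Choose $\lambda,R',\delta>0$ with $E(H+\lambda\one_{B_{R'}})\geq E+\beta^2+2\delta$. For $\epsilon\leq\delta$ we have $E(H^\epsilon+\lambda\one_{B_{R'}})\geq E^\epsilon+\beta^2+\delta$, and
\[
\Psi^\epsilon=\lambda\int_0^\infty\e^{-t(H^\epsilon+\lambda\one_{B_{R'}}-E^\epsilon)}\one_{B_{R'}}\Psi^\epsilon\,\d t .
\]
We apply Prop.~\ref{fk}(3) with $\varphi=\beta\min(r,L)$ and let $L\to\infty$. This gives $\|\e^{\beta r}\Psi^\epsilon\|\leq\lambda\e^{\beta R'}/\delta$. By positivity we may drop $\one_B$ in $J^\epsilon$, so $J^\epsilon(t)\leq(\Psi^\epsilon|G(\cdot,t)\Psi^\epsilon)$. Therefore $\int_1^\infty J^\epsilon\d t\leq C\|\e^{\beta r}\Psi^\epsilon\|^2\leq C$.

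Assume (I2). For $L>R$, Prop.~\ref{fk}(3) with $\varphi=-\beta\min(r,L)$ and $\beta=(L-R)/2t$ gives
\[
\|\one_B\,\e^{-t(H^\epsilon-E^\epsilon)}\one_{\{r>L\}}\|\leq\e^{-(L-R)^2/4t}.
\]
Taking $L=t^{2/3}$, we find $J^\epsilon(t)\leq\sup_{r(X)\leq t^{2/3}}G(X,t)+C\e^{-ct^{1/3}}$, which is integrable.
\end{proof}

\subsection{Proofs of the existence statements}
\begin{proof}[Proof of Thm.~\ref{t1}]
If $H$ has a ground state, the constant sequence shows that the electron does not escape. Conversely, Lemma~\ref{heat} and \eqref{sp} give $\varpi_x([0,\lambda])\leq C\x^{2\alpha}\lambda^{3+2\alpha}$ for some $0<\alpha\leq1$. Hence $\|\e^{-t\omega/2}\omega^{-1}\delta_x\|\leq C\x^\alpha t^{-1/2-\alpha}$. Integrating against $\rho_X$, we get
\[
G(X,t)\leq C\langle X\rangle^{2\alpha}t^{-1-2\alpha}.
\]
For $r(X)\leq t^{2/3}$ this is at most $Ct^{-1-2\alpha/3}$, so (I2) holds.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t2} for $a>1/2$]
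Let $f=(h+1)^{-1}\rho_X\geq0$. By (C1), the spectral measure of $\omega^{-1}\rho_X$ gives mass at most $C\lambda$ to $[0,\lambda]$ for $\lambda\geq1$. Hence $\|f\|+\|\omega^{-1}f\|\leq C$. Lemma~\ref{tail} gives $\|\ell^{3/2}f\|\leq C(1+r(X))^{3/2}$. By Prop.~\ref{half},
\[
\int_1^\infty G(X,t)\,\d t\leq C\|\omega^{-3/2}f\|^2\leq C(1+r(X))^3 .
\]
So (I1) holds for small $\beta>0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t4}(1), (2)]
Let $h$ be infrared regular. In case (L), $\|\e^{-\omega/2}\omega^{-3/2}\rho_X\|$ is bounded, so (I1) holds with $\beta=0$.

In case (R), fix $L>0$ with $1/L>m_\infty$. For $|y|$ large we have $m\leq1/L$ on the ball of radius $4L$ around $y$. By scaling, \eqref{har} holds for such $y$, $|x-y|\leq L$ and $t\geq5L$, with a constant $C_1>1$ depending only on the ellipticity bounds. We chain this inequality along a ray and use \eqref{har} on a large ball. For $t\geq t_1=\max(1,5L)$ we get
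\[
\e^{-t\omega}\omega^{-1/2}\delta_x\leq C\,C_1^{|x|/L}\,\e^{-t\omega}\omega^{-1/2}\delta_0 .
\]
Integrating over $t\geq t_1$ and against $\rho_X$ gives $\|\e^{-t_1\omega}\omega^{-3/2}\rho_X\|\leq C\,C_1^{|X|/L}$. If $[A^{jk}]\leq C_2$, we may take $r=C_2^{-1/2}|X|$. The bound in (I1) then holds with $\beta^2=\kappa/L^2$, where $\kappa=C_2(\log C_1)^2$. It remains to take $1/L$ close to $m_\infty$.
\end{proof}

Thm.~\ref{t3}(2), and with it the existence statement in Thm.~\ref{t3}(3), follows from Thm.~\ref{t4}(1) and Prop.~\ref{mod}.

\section{Absence of a ground state}\label{s.abs}

\subsection{Necessity of infrared regularity}
Let $\Phi=\one_B\otimes\Omega$, where $B=B_R$ has positive measure.

\begin{lemma}\label{pull}
If $\Psi>0$ is a normalized ground state of $H$ and $0\leq u\in\ch$, then
\[
\int_0^\infty\big(\e^{-t(H-E)}\Phi\,\big|\,w_t\Psi\big)\d t\leq\|\Phi\|\|u\|,\qquad w_t(X):=(u|v_X(t)).
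\]
\end{lemma}

\begin{proof}
For $0\leq\xi\in\Gamma_{\rm s}(\ch)$, the one-boson component of $F_T\xi$ is at least $(\Omega|F_T\xi)U_T$. With the Markov property this gives
\begin{align*}
(\one_B\otimes u|\e^{-TH}\Psi)&\geq\int_0^T\!\!\int_B\EE_X\big[w_t(X_t)(\Omega|F_T\Psi(X_T))\big]\d X\,\d t\\
&=\int_0^T(\Phi|\e^{-tH}w_t\e^{-(T-t)H}\Psi)\,\d t .
\end{align*}
Multiply by $\e^{TE}$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of the first statement of Thm.~\ref{t4}]
Choose a compact set $\mathcal Q\ni o$ and $\delta>0$ such that $D'=\{X:\rho_X(\mathcal Q)\geq\delta\}$ has positive measure. By \eqref{har},
\[
w_t\geq c\,(u|\e^{-t\omega}\omega^{-1/2}\delta_o)\one_{D'},\qquad t\geq1 .
\]
Since $\e^{-t(H-E)}\Phi\to(\Psi|\Phi)\Psi$, there is $t_0\geq1$ with $(\e^{-t(H-E)}\Phi|\one_{D'}\Psi)\geq c$ for $t\geq t_0$. Lemma~\ref{pull} now gives $(u|\e^{-t_0\omega}\omega^{-3/2}\delta_o)\leq C\|u\|$ for all $u\geq0$. So $h$ is infrared regular.
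\end{proof}

\subsection{Horizons and the constant $1/2$}
By the result just proved and Lemma~\ref{sub}, $H$ has no ground state if there are a gauge $\ell$ and a nonzero subsolution $u$ as in that lemma with
\begin{equation}\label{cubic}
\int_{\{\ell\leq s\}}u^2\d\nu\leq C(1+s)^3\qquad\hbox{for all }s>0 .
\end{equation}

\begin{proof}[End of the proof of Thm.~\ref{t2}]
Take the flat manifold $\cM=\rr^2_y\times S^1$, with $\ell=1+|y|$ and $m=1/(2\ell)$. Since $\Delta|y|^{1/2}=\frac14|y|^{-3/2}$, the function $u=(|y|^{1/2}-1)_+$ is a subsolution. It satisfies \eqref{cubic}.
\end{proof}

\begin{proof}[End of the proof of Thm.~\ref{t3}]
Near a non-degenerate horizon, for a function $w(z)$,
\[
hw=N^2\big(-w''-z^{-1}w'-bw'+\mu^2w\big),
\]
where $b=\partial_z\log(n\sqrt{\det\gamma_z})$ is bounded. For $w=\log(1/z)+z^{1/2}$ we have $w''+z^{-1}w'=\frac14z^{-3/2}$, and the other two terms are $O(1/z)$. So on some interval $0<z\leq z_1$, $w$ is positive and decreasing and $hw\leq0$. On this region set $u=w-w(z_1)$ and $\ell=c\log(z_1/z)$, and extend both by $0$. Then $u$ is a subsolution, and $\ell$ is a gauge for small $c$. The sets $\supp u\cap\{\ell\leq s\}$ are compact. Since $\d\nu\leq Cz^{-1}\d z\,\d\vol_{\gamma_0}$, \eqref{cubic} holds. This proves (1).

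For (3), note first that (B2) holds also when $\mu=0$. Indeed $w(s)=\int_s^\infty\tau^{-2}N(\tau)^{-2}\d\tau$ is then a solution with range $]0,\infty[$, so $\min(1,w)$ is a positive supersolution and not a solution. In view of (1) and (2), only the case $|Q|=M$, $\mu=0$ is left. Let $\d s_*=N^{-2}\d s$. Then $s_*$ ranges over $\rr$, $|\d s_*|=1$, $\d\nu=s^2\d s_*\d\vol_{S^2}$ and $s\leq C(1+|s_*|)$. So \eqref{cubic} holds with $u=1$ and $\ell=|s_*|$.
\end{proof}

\subsection{A stable, infrared regular model without ground state}
\begin{proof}[Proof of Thm.~\ref{t4}(3)]
Take $r=|X|$ and a nonzero $0\leq\rho\in C_0^\infty$ supported in $B_1$. Set $e_0=\frac12(\rho|(-\Delta)^{-1}\rho)$. Choose $b>0$ with $b^2\geq2(e_0+\pi^2)$, and let $H=H(\rho)$ with $V=-b^2\one_{B_1}$. For every $m$ we have $\d\Gamma(\omega)-\phi(\omega^{-1/2}\rho_X)\geq-e_0$, and $E\leq E(K)\leq\pi^2-b^2$. Hence
\[
E\geq-2b^2,\qquad\Sigma(H)-E\geq-e_0+b^2-\pi^2\geq b^2/2 .
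\]

\emph{Step 1.} We show that if $H$ has a ground state $\Psi>0$, then
\begin{equation}\label{nec}
\|\omega^{-3/2}\one_{B_R}\|\leq C\e^{6bR}\qquad\hbox{for all }R\geq2 .
\end{equation}
Let $\Phi=\one_{B_1}\otimes\Omega$ and $n_t=(\e^{-t(H-E)}\Phi)^{(0)}$. Since $n_t\to(\Psi|\Phi)\Psi^{(0)}$, there is $t_0$ with $\int_{B_1}n_t\geq c$ for $t\geq t_0$. All terms of the Dyson series of $\e^{-sH}$ around $-\Delta+\d\Gamma(\omega)$ preserve positivity. Keeping only the first one, we get
\[
n_{t+s}\geq\e^{sE}\e^{s\Delta}n_t,\qquad\Psi^{(0)}\geq\e^{sE}\e^{s\Delta}\Psi^{(0)} .
\]
For $s=R/b$, $|X|\leq R+1$ and $|Y|\leq1$,
\[
\e^{sE}\e^{s\Delta}(X,Y)\geq\e^{-2bR}(4\pi R/b)^{-3/2}\e^{-b(R+2)^2/4R}\geq c\,\e^{-3bR}.
\]
So $n_t\Psi^{(0)}\geq c\,\e^{-6bR}$ on $B_{R+1}$ for $t\geq t_R:=t_0+R/b$. Moreover $\int_{B_{R+1}}\rho_X\d X\geq c\one_{B_R}$. Keeping only the zero-boson components in Lemma~\ref{pull}, we obtain $\|\e^{-t_R\omega}\omega^{-3/2}\one_{B_R}\|\leq C\e^{6bR}$. On the other hand
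\[
\|(1-\e^{-t_R\omega})\omega^{-3/2}\one_{B_R}\|\leq t_R^{1/2}\|(-\Delta)^{-1/2}\one_{B_R}\|\leq CR^3 .
\]
This proves \eqref{nec}.

\emph{Step 2.} We construct $m$. It is smooth and radial, with $0\leq m\leq31b$. It equals $31b$ for $R_k\leq|x|\leq2R_k$ and vanishes outside the shells $R_k-1\leq|x|\leq2R_k+1$, with a fixed profile in between. Thus $m_\infty=31b$ and $b^2/2\geq m_\infty^2/2000$. The radii are chosen inductively, starting from $R_1=3$.

Let $u(s)$, $s=|x|$, be the nondecreasing solution of Lemma~\ref{rad}. Since $(su)''=m^2su$, we have $u(2R_k)\geq\frac12\cosh(31bR_k)$. On $[2R_k+1,R_{k+1}-1]$ we have $u=u_k-c_k/s$, where $u_k$ and $c_k\geq0$ depend only on $R_1,\dots,R_k$. Positivity of $u$ gives $c_k<(2R_k+1)u_k$. We define
\[
R_{k+1}=1+10R_k\exp(u_k^2/k^2).
\]
Then
\[
u_k\geq\tfrac14\e^{31bR_k},\qquad u\geq u_k/2\ \hbox{ for }s\geq4R_k+2,\qquad u\leq u_k\ \hbox{ for }s\leq R_{k+1}-1 .
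\]
It follows that
\[
\int_{5R_k}^{5R_{k+1}}\frac{\d s}{su^2}\leq\frac{4\log11}{u_k^2}+\frac4{k^2}.
\]
This is summable, so $h$ is infrared regular by Lemma~\ref{rad}. The same lemma with $R=5R_k$ gives
\[
\|\omega^{-3/2}\one_{B_{5R_k}}\|^2\geq c\,u_k^2\int_{10R_k}^{R_{k+1}-1}\frac{\d s}{su_k^2}=\frac{c\,u_k^2}{k^2}\geq\frac{c\,\e^{62bR_k}}{k^2}.
\]
This contradicts \eqref{nec}, which bounds the left side by $C\e^{60bR_k}$. So $H$ has no ground state.
\end{proof}

\appendix
\section{Bounds for second order differential operators}

\subsection{Weighted resolvent estimates}
For $0\leq f\in\ch$ and $\lambda>0$, set $g_\lambda=(h+\lambda^2)^{-1}f\geq0$ and $g=\sup_\lambda g_\lambda$. If $f$ is bounded with compact support, $g$ is locally bounded by (B2). The spectral theorem gives
\begin{equation}\label{res}
\|\omega^{-3/2}f\|^2=\frac4\pi\int_0^\infty\|g_\lambda\|^2\d\lambda .
\end{equation}
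Let $\chi\geq0$ be locally Lipschitz, with $\chi$ and $|\d\chi|$ bounded. Let $p=2$, or let $p>2$ and $f$ be bounded. Testing the equation for $g_\lambda$ with $\chi^2g_\lambda^{p-1}$ and completing the square, we get the Agmon-type inequality
\begin{equation}\label{agm}
\int\Big((m^2+\lambda^2)\chi^2-\frac{|\d\chi|^2}{p-1}\Big)g_\lambda^p\,\d\nu\leq\int\chi^2fg_\lambda^{p-1}\d\nu .
\end{equation}

\begin{lemma}\label{tail}
Let $\ell$ be a gauge and $L\geq1$. Let $\rho$ be a positive measure supported in $\{\ell<L\}$, with $w=(h+1)^{-1}\rho\in\ch$. Then $\|\ell^{3/2}w\|\leq CL^{3/2}\|w\|$.
\end{lemma}

\begin{proof}
Suppose first that $\rho\in\ch$. We use \eqref{agm} with $\lambda=1$, $p=2$ and $\chi=\min(n,(\e^{(\ell-L)/2}-1)_+)$. Since $|\d\chi|\leq(1+\chi)/2$, we get $\|\chi w\|\leq\|w\|$, and $n\to\infty$ gives the claim. The map $x\mapsto(h+1)^{-1}\delta_x=\int_0^\infty\e^{-t}k_t(x,\cdot)\d t$ is continuous with values in $\ch$. So the claim extends by mollification to measures with compact support, and then by monotone convergence.
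\end{proof}

\subsection{Sufficient conditions for infrared regularity}
\begin{lemma}\label{up}
If $\ell>0$ is a gauge, then $\|\omega^{-3/2}f\|^2\leq C\int(\ell^{-1}g^2+\ell^3f^2)\d\nu$.
\end{lemma}

\begin{proof}
Take $p=2$ and $\chi=\min(1,(\lambda\ell-1)_+)$ in \eqref{agm}. This gives
\[
\lambda^2\|\chi g_\lambda\|^2\leq\lambda^2\int_{\{\ell\leq2/\lambda\}}g^2\d\nu+\|\chi f\|\|\chi g_\lambda\| .
\]
Hence $\|g_\lambda\|^2\leq3\int_{\{\ell\leq2/\lambda\}}g^2\d\nu+\lambda^{-4}\int_{\{\ell\geq1/\lambda\}}f^2\d\nu$. Insert this in \eqref{res}.
\end{proof}

\begin{proposition}\label{half}
Let $\ell\geq1$ be a gauge, and let $m\geq a/\ell$ outside a compact set $\mathcal Q$, with $a>1/2$. Then for $f\geq0$,
\[
\|\omega^{-3/2}f\|\leq C\big(\|\ell^{3/2}f\|+\|\omega^{-1}f\|\big).
\]
\end{proposition}

\begin{proof}
Take $p=2$ and $\chi^2=\min(\ell,n)$ in \eqref{agm}. Since $|\d\chi|\leq\chi/(2\ell)$,
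\[
(a^2-\tfrac14)\|\chi\ell^{-1}g_\lambda\|^2\leq\|\chi\ell f\|\|\chi\ell^{-1}g_\lambda\|+a^2\|\one_{\mathcal Q}g_\lambda\|^2 .
\]
By (B2), $\|\one_{\mathcal Q}\omega^{-1}\|^2\leq1+\int_{\mathcal Q}\int_1^\infty k_t(x,x)\d t\,\d\nu<\infty$. So $\|\one_{\mathcal Q}g_\lambda\|\leq C\|\omega^{-1}f\|$. Let $n\to\infty$ and $\lambda\to0$, and apply Lemma~\ref{up}.
\end{proof}

\begin{proposition}\label{mod}
On a moderate space-time with $\inf\mu>0$, $h$ is infrared regular.
\end{proposition}

\begin{proof}
Let $f\geq0$ be nonzero and bounded with compact support. A small multiple of $1/N$ is a gauge, so by Lemma~\ref{up} it suffices to show that $\int g^2\d\vol_\gamma<\infty$. Let $z=\operatorname{dist}_\gamma(o,\cdot)$ and $\chi^2=\min(n,\e^z/N)$. Then $|\d\chi|^2\leq CN^2\chi^2\leq C_0m^2\chi^2$. For $p=2+2C_0$, \eqref{agm} gives in the limit $n\to\infty$, $\lambda\to0$:
\[
\int\mu^2\e^zg^p\,\d\vol_\gamma\leq2\int N^{-1}\e^zfg^{p-1}\d\nu<\infty .
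\]
H\"older's inequality and the volume condition complete the proof.
\end{proof}

\subsection{Subsolutions}
Volume conditions for related integrability properties of Green functions are studied in \cite{GPS}.

\begin{lemma}\label{sub}
Let $\ell$ be a gauge and let $0\leq u\in H^1_{\rm loc}$ satisfy $hu\leq0$ weakly. Assume that $\supp u\cap\{\ell\leq s\}$ is compact for all $s$, and set $\cV(s)=\int_{\{\ell\leq s\}}u^2\d\nu$. If $f\geq0$ is bounded, with compact support in $\{\ell\leq R\}$, and $(f|u)>0$, then
\[
\|\omega^{-3/2}f\|^2\geq c\,(f|u)^2\int_{2R}^\infty\frac{s^2\,\d s}{\cV(s)},
\]
where $c>0$ is universal.
\end{lemma}

\begin{proof}
Let $s\geq2R$ and $\lambda=1/s$. Choose piecewise linear functions $\eta,\chi$ of $\ell$ as follows: $\eta=1$ for $\ell\leq2s/3$ and $\eta=0$ for $\ell\geq5s/6$; $\chi=1$ for $2s/3\leq\ell\leq5s/6$ and $\chi=0$ unless $s/2<\ell<s$. Then $|\d\eta|\leq6\lambda\chi$ and $|\d\chi|\leq6\lambda$. We have
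\begin{align*}
(f|u)&=\cE(g_\lambda,\eta u)+\lambda^2(g_\lambda|\eta u)\\
&=\cE(\eta g_\lambda,u)+\int(u\,\d g_\lambda-g_\lambda\d u)\cdot\d\eta\,\d\nu+\lambda^2(g_\lambda|\eta u).
\end{align*}
The first term in the last line is nonpositive, because $u$ is a subsolution and $\eta u$ has compact support. Testing with $\chi^2g_\lambda$ and $\chi^2u$ gives the Caccioppoli bounds
\[
\|\chi|\d g_\lambda|\|\leq12\lambda\|g_\lambda\|,\qquad\|\chi|\d u|\|\leq12\lambda\cV(s)^{1/2}.
\]
Hence $(f|u)\leq C\lambda^2\|g_\lambda\|\cV(1/\lambda)^{1/2}$. Now use \eqref{res}.
\end{proof}

\begin{lemma}\label{rad}
Let $h=-\Delta+m^2$ on $\rr^3$, with $m$ smooth, bounded and radial. Let $u(|x|)$ be the radial solution of $hu=0$ with $u(0)=1$. Then $h$ is infrared regular if $\int_1^\infty s^{-1}u^{-2}\d s<\infty$. Moreover
\[
\|\omega^{-3/2}\one_{\{|x|\leq R\}}\|^2\geq c\,u(R-1)^2\int_{2R}^\infty\frac{\d s}{su(s)^2},\qquad R\geq2 .
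\]
\end{lemma}

\begin{proof}
Since $(s^2u')'=m^2s^2u$, $u$ is nondecreasing. So $\cV(s)\leq Cs^3u(s)^2$ for $\ell=|x|$, and Lemma~\ref{sub} gives the second claim. The function $w(s)=u(s)\int_s^\infty\tau^{-2}u(\tau)^{-2}\d\tau$ is a positive solution for $s>0$, and $w\leq1/(su)$. For $f=\one_{\{|x|\leq1\}}$, the maximum principle gives $g_\lambda\leq Cw$ on $\{|x|\geq1\}$, uniformly in $\lambda$. Lemma~\ref{up} with $\ell=\x$ gives the first claim.
\end{proof}

\subsection{An upper bound on the heat kernel}
For differentiable coefficients the next bound is contained in \cite{Zh,GHPS1}. We give a proof for measurable ones.

\begin{lemma}\label{heat}
In case (R), if $m\geq a\x^{-1}$ with $a>0$, there is $0<\alpha\leq1$ such that $k_t(x,x)\leq Ct^{-3/2}(\x^2/t)^\alpha$ for all $x$ and $t>0$.
\end{lemma}

\begin{proof}
Since $k_t\leq Ct^{-3/2}$, we may assume $t\geq\x^2$. Let $Y$ be the diffusion associated with $h-m^2$, and let $\tau_R$ be its exit time from $\{|x|<R\}$. By the Gaussian upper bound, there is $\vartheta>0$ such that $Y$ needs time at least $\vartheta R^2$ to move a distance $R$, with probability at least $1/2$, for every starting point and every $R$. So for $R\geq\x$, conditionally on the path up to $\tau_R$, we have $\int_{\tau_R}^{\tau_{2R}}m^2(Y_s)\d s\geq a^2\vartheta/5$ with probability at least $1/2$. Iterating over dyadic radii, we find $\delta>0$ such that for $R\geq\x$,
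\[
\e^{-th}1(x)\leq\EE_x\e^{-\int_0^{\tau_R}m^2(Y_s)\d s}+\PP_x(|Y_t|\leq R)\leq C(\x/R)^\delta+CR^3t^{-3/2}.
\]
Take $R=\x^{1/2}t^{1/4}$ and use $k_{3t}(x,x)\leq Ct^{-3/2}(\e^{-th}1(x))^2$.
\end{proof}

\section{The Feynman--Kac formula without ultraviolet cutoff}\label{s.uv}

We prove Prop.~\ref{fk}. Times range over a fixed bounded interval, and constants depend on $\rho$ only through the constants in (C). By (C1) and (C2),
\begin{equation}\label{wb}
\|v_X(t)\|\leq Ct^{-1},\qquad\|W(X,\cdot,t)\|_{L^2(D)}\leq Ct^{-1/2}.
\end{equation}

\subsection{Cutoff charges}
For a cutoff charge, the Dyson series of $\e^{-tH_\sigma}$ in powers of $\phi(\omega^{-1/2}\rho_X)$ converges on vectors with finitely many bosons. We insert the Feynman--Kac formula for $K+e_\rho$ and apply Wick's theorem. This gives the formula of Prop.~\ref{fk}(1), with
\begin{equation}\label{act}
S_t=\iint_{0<s<s'<t}\e^{-\sigma(s'-s)}W(X_s,X_{s'},s'-s)\,\d s\,\d s'-\int_0^te_\rho(X_s)\,\d s .
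\end{equation}
The relation $F_{t+s}=F_t(F_s\circ\theta_t)$ follows from the Weyl relations. Statement (3) follows by Davies' argument \cite{Da} from the form identity
\[
\operatorname{Re}(\e^\varphi\Psi|H_\sigma\e^{-\varphi}\Psi)=(\Psi|(H_\sigma-|\d\varphi|_A^2)\Psi).
\]

\subsection{Exponential moments}
For a function $\xi$ of the path, set
\[
\mn\xi=\sup_X\sup_{k\geq1}\big(\EE_X|\xi|^k/k!\big)^{1/k}.
\]
This is a seminorm, $\mn{\xi\circ\theta_s}\leq\mn\xi$, and $\EE_X\e^{|\xi|}\leq2$ if $\mn\xi\leq1/2$. So $\xi$ has all exponential moments, uniformly in $X$, if it is a limit of bounded functions for $\mn\cdot$.

By (E1), $\EE_X|f(X_s)|\leq Cs^{-3/4}\|f\|_{L^2(D)}$. Expanding the $k$-th power of a time integral and using the Markov property, we get Khasminskii's bound: for an interval $I$,
\begin{equation}\label{kh}
\Big\llbracket\int_If_s(X_s)\,\d s\Big\rrbracket\leq C|I|^{1/4}\sup_{s\in I}\|f_s\|_{L^2(D)} .
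\end{equation}
The functions $f_s$ may depend on $X_0$, in which case the supremum is also over $X_0$. Since $V_-$ is the sum of a bounded function and a function of arbitrarily small $L^2$ norm, $\int_0^tV_-(X_s)\d s$ has all exponential moments.

Now let $\rho$ be any charge, and let $\sigma=0$.

\emph{The action.} For $n\geq0$ let $\tau=2^{-n}$, $I=\,]\tau/2,\tau]$ and $\xi=\int_IW(X_0,X_s,s)\d s$. Define
\[
S_t^n=\int_0^t\Big(\int_I\one_{\{s+s'\leq t\}}W(X_s,X_{s+s'},s')\,\d s'-\EE_{X_s}\xi\Big)\d s .
\]
By \eqref{wb}, $|S_t^n|\leq C_nt$. By \eqref{wb} and \eqref{kh}, both $\xi$ and $\eta=\xi-\EE_{X_0}\xi$ have seminorm at most $b=C\tau^{-1/4}$. The function $\eta$ is centered, so $\EE_X\e^{\lambda\eta}\leq\e^{2\lambda^2b^2}$ for $|\lambda|b\leq1/2$. It depends only on the path up to time $\tau$.

For $0\leq s<\tau$, let $Y_s$ be the sum of $\eta\circ\theta_{s+j\tau}$ over the integers $j\geq0$ with $s+j\tau<t$. There are at most $C/\tau$ terms, and successive conditioning gives $\EE_X\e^{\lambda Y_s}\leq\e^{C\lambda^2b^2/\tau}$. Taking $\lambda=\pm\tau^{1/2}/(2b)$, we get $\mn{Y_s}\leq Cb\tau^{-1/2}$. Since
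\[
\Big|S_t^n-\int_0^\tau Y_s\,\d s\Big|\leq\int_{(t-\tau)_+}^t\xi\circ\theta_s\,\d s,
\]
we conclude that $\mn{S_t^n}\leq C2^{-n/4}$. We define $S_t$ as $\sum_nS_t^n$ plus the part $s'-s>1$ of the double integral in \eqref{act}, which is bounded. This agrees with \eqref{act} for cutoff charges, and it has all exponential moments.

\emph{The vectors $U_t$, $\tilde U_t$.} We have $\|U_t\|^2=2\int_0^t\int_s^tW(X_s,X_{s'},s+s')\,\d s'\d s$. Applying \eqref{kh} to the inner integral, we get
\[
\mn{\,\|U_t\|^2}\leq Ct^{1/4}\int_0^ts^{-1/2}\d s\leq Ct^{3/4}.
\]
By \eqref{wb}, $\|U_t-U_\delta\|$ is bounded for each $\delta>0$. So $\|U_t\|^2$ has all exponential moments. By (C1), $\|\omega^{-1/2}U_t\|\leq Ct^{1/2}$. The same bounds hold for $\tilde U_t$: one replaces $s+s'$ by $2t-s-s'\geq t-s$, and $U_\delta$ by $\tilde U_\delta\circ\theta_{t-\delta}$.

\emph{The operator $F_t$.} Set $\mathcal A(u)=\e^{a^*(u)}\Gamma(\e^{-t\omega/2})$ and
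\[
\|u\|_t^2=(u|(1-\e^{-t\omega})^{-1}u)\leq\|u\|^2+t^{-1}\|\omega^{-1/2}u\|^2 .
\]
If $u=(1-\e^{-t\omega})w$, the Weyl relations give
\[
\mathcal A(u)\mathcal A(u)^*=\e^{\|u\|_t^2}\,\e^{a^*(w)-a(w)}\,\Gamma(\e^{-t\omega})\,\e^{a(w)-a^*(w)}.
\]
By approximation, $\|\mathcal A(u)\|\leq\e^{\|u\|_t^2/2}$ in general. Being holomorphic, $\mathcal A$ is therefore Lipschitz on bounded sets for $\|\cdot\|_t$. The operator factor of $F_t$ is $\mathcal A(U_t)\mathcal A(\tilde U_t)^*$. So all moments of $\|F_t\|$ are uniformly bounded.

\emph{The case $\sigma>0$.} We subtract from $S_t$ the nonnegative term
\[
\iint_{0<s<s'<t}(1-\e^{-\sigma(s'-s)})W(X_s,X_{s'},s'-s)\,\d s\,\d s' .
\]
Since $\EE_XW(X,X_s,s)\leq Cs^{-5/4}$, the region $s'-s\leq\delta$ contributes at most $C\delta^{3/4}$ to its expectation. On nonnegative vectors, $F_t$ increases to its value at $\sigma=0$ as $\sigma\downarrow0$. This gives uniformity in $\sigma$ of the moment bounds, and the second statement of (2).

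\subsection{Convergence}
Let $\rho^j$ be an approximation of $\rho$. We have written each of $S_t$, $U_t$, $\tilde U_t$ as a sum of two parts. The first involves only $v_X(s)$ with $s\geq\delta$, and it converges uniformly on path space as $j\to\infty$. The second tends to $0$ in probability as $\delta\to0$, uniformly in $X$ and $j$. For $U_t$ and $\tilde U_t$ both statements hold in the norm $\|\cdot\|_t$. With the moment bounds, this gives
\[
\sup_X\EE_X\|F_t^j-F_t\|^2\to0 .
\]
An operator of the form $\Psi\mapsto\EE_X[F\Psi(X_t)]$ has norm at most $\sup_X(\EE_X\|F\|^2)^{1/2}$. So the semigroups converge in norm to the selfadjoint semigroup $T_t\Psi(X)=\EE_X[F_t\Psi(X_t)]$.

As $t\to0$, the quantities $S_t$, $U_t$, $\tilde U_t$ and $\int_0^tV(X_s)\d s$ tend to $0$ in probability for a.e.\ $X$. Hence $T_t\Psi\to\Psi$ a.e., and so weakly, when $\Psi$ is the product of a function in $C_0^\infty(D)$ and an exponential vector. Therefore $T_t$ is strongly continuous, and $T_t=\e^{-tH_\sigma}$ defines $H_\sigma$. Norm resolvent convergence follows, and statements (1) and (3) pass to the limit.

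Finally, let $0\leq f\in L^2(D)$ be nonzero. Since $\e^{-tK}$ is positivity improving, $S_t$ is finite and $U_t>0$, every component of $T_t(f\otimes\Omega)$ is strictly positive. By selfadjointness, $(T_t\Psi)^{(0)}\neq0$ for every nonzero $\Psi\geq0$. Hence $T_{2t}\Psi\geq T_t((T_t\Psi)^{(0)}\otimes\Omega)>0$. This completes the proof of Prop.~\ref{fk}. \qed

\end{document}
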